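\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite,tikz}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\CB}{\mathbf{C_{bd}}}
\newcommand{\DB}{\mathbf{D_{bd}}}
\newcommand{\DR}{\mathbf{D_{real}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\adv}{\mathrm{adv}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\negl}{\mathrm{negl}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bang}{{!}}
\newcommand{\play}[1]{\langle #1\rangle}

\tikzset{
 bx/.style={draw,fill=white,minimum height=5mm,minimum width=5mm,inner sep=2pt},
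 st/.style={bx,rounded corners=2mm},
 tall/.style={minimum height=11mm}}
\newenvironment{pic}
 {\begin{tikzpicture}[baseline=(current bounding box.center),font=\scriptsize]}
 {\end{tikzpicture}}
\newcommand{\realpic}[2]{\begin{pic}
 \draw (0,.3)--(.9,.3) (.9,.45)--(1.5,.45) (.9,.15)--(1.5,.15) (0,-.3)--(1.5,-.3);
 \node[st,tall] at (0,0) {$#1$}; \node[bx] at (.9,.3) {$#2$};\end{pic}}
\newcommand{\idealpic}[2]{\begin{pic}
 \draw (0,.3)--(1.5,.3) (0,-.3)--(.9,-.3) (.9,-.15)--(1.5,-.15) (.9,-.45)--(1.5,-.45);
 \node[st,tall] at (0,0) {$#1$}; \node[bx] at (.9,-.3) {$#2$};\end{pic}}
\newcommand{\fan}[2]{\begin{pic}
 \draw (0,.3)--(.8,.3) (0,-.3)--(.8,-.3) (.8,0)--(1.55,0);
 \node[st] at (0,.3) {$#1$}; \node[st] at (0,-.3) {$#2$};
 \node[bx,tall] at (.8,0) {$c^q$}; \node[bx] at (1.55,0) {$\E$};\end{pic}}
\newcommand{\tested}[1]{\begin{pic}
 \draw (0,0)--(.8,0);
 \node[st] at (0,0) {$#1$}; \node[bx] at (.8,0) {$\E$};\end{pic}}

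\begin{document}

\title{Dynamic UC, Categorically:\\ Composition with Optimal Loss}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Farshim, Karvonen, Knispel, Kohlweiss and Wadler proved the composition theorem of Universal Composability (UC) in an arbitrary symmetric monoidal category, for systems whose parties and sessions are fixed in advance. We extend their theorem to networks that grow at run time, make it quantitative, and determine the optimal error bound.

First, we describe dynamic sessions by one functor and one equation, and prove diagrammatically that $q$ sessions of a protocol with error $\eps$ have error at most $q\eps$.

Second, we verify the axioms for classical and quantum networks in which machines create other machines, with no bound on their number fixed by the protocol.

Third, we show that $\min(1,q\eps)$ is optimal for quantum networks, without any computational assumption.

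Finally, we prove a dichotomy for efficient classical networks. The optimal bound is $\min(1,q\eps)$ if infinitely-often one-way functions exist, and $1-(1-\eps)^q$ if they do not. In this sense the hybrid argument for concurrent composition is tight exactly when one-way functions exist.
\end{abstract}

\section{Introduction}

The promise of Universal Composability (UC)~\cite{Can20} is that a protocol analyzed in one session can be deployed in as many sessions as its users care to start. Farshim et al.~\cite{FKKKW26} recently recast the UC composition theorem in the language of symmetric monoidal categories (SMCs), where it becomes a short calculation that does not depend on the machine model. Their theorem concerns static systems: a diagram has a fixed number of boxes, and hence of sessions. They leave open how to treat a network that changes while it runs, and they name quantitative errors as a further direction.

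This paper proves a quantitative composition theorem for dynamic networks in the same language, and then finds the best bound that such a theorem can have. There are four contributions.

\emph{First}, we isolate the structure that dynamic sessions require. It consists of a functor $\bang$, where $\bang r$ is an unlimited supply of sessions of $r$, and an equation saying that one session can be split off the supply. The number of sessions that an environment opens can then be defined diagrammatically. Theorem~\ref{thm:bang} shows that $\bang$ preserves secure emulation. Theorem~\ref{thm:uc} is the resulting composition theorem: error $\eps$ in one session becomes error at most $q\eps$ in $q$ sessions.

\emph{Second}, we build four models of the axioms: classical or quantum, and computational or statistical. In each, a finite diagram can describe a network whose machines create further machines, with code and names computed at run time. The simulator for many sessions is a single morphism, independent of the environment and of the number of sessions.

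\emph{Third}, we show that the axioms allow no better bound. In the quantum models, sessions with error $\eps$ can be played against each other so that $q$ of them have error arbitrarily close to $\min(1,q\eps)$.

\emph{Finally}, we settle the classical computational model, where the answer turns out to be equivalent to the existence of one-way functions (OWFs; here infinitely-often and non-uniform). Theorem~\ref{thm:optimal} gives the optimal error for every polynomially bounded $q$ and every $\eps$, up to an arbitrarily small additive term:
\begin{center}
\begin{tabular}{ll}
\hline
Model & Optimal error\\
\hline
quantum, statistical or computational & $\min(1,q\eps)$\\
classical computational, with OWFs & $\min(1,q\eps)$\\
classical computational, without OWFs & $1-(1-\eps)^q$\\
classical statistical & $1-(1-\eps)^q$\\
\hline
\end{tabular}
\end{center}
The two bounds agree to first order when $q\eps$ is small. For $q=2$ and $\eps=1/2$ they are $1$ and $3/4$. The last row is known, and the third is the hardest. Without OWFs, an optimal distinguisher for an interactive system need not be efficiently computable, so the third row does not reduce to the last.

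Our models use the single-threaded execution of UC and a version of its runtime accounting. We do not prove a translation to all the conventions of the general model of~\cite{Can20}. Section~\ref{sec:conc} lists this and the other limits of our results.

\subsection*{Related works}
We build directly on~\cite{FKKKW26}, which continues the categorical program of Broadbent and Karvonen~\cite{BK23}. For particular machine models, composition of polynomially many sessions is well established~\cite{Can20,BPW04,KTR20,Unr10} and is proved by the same hybrid argument that we use. It depends on choosing the simulator before the environment~\cite{HU06}. Our functor plays the role of the replication operator of the IITM model~\cite{KTR20}, and its construction by tagging messages is familiar from the geometry of interaction~\cite{HMH14}. Programming languages for cryptographic sessions include~\cite{DG22,UCFX}. What Section~\ref{sec:abstract} adds is a formulation that is independent of the machine model.

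The bound $1-(1-\eps)^q$ for classical systems and unbounded distinguishers follows from the theory of random systems~\cite{MPR07,LM20}. Computational versions are due to Halevi and Rabin~\cite{HR08} for sequential repetition, and to Geier~\cite{Gei22} for product distributions. Neither needs an assumption. Our dichotomy shows that concurrent interaction behaves differently. To our knowledge, the first three rows of the table have not been determined before.

Our lower bound plays sessions against each other, as Bellare, Impagliazzo and Naor~\cite{BIN97} did for parallel repetition, and arranges coin flips in a tournament, as in leader election~\cite{Gan17}. That quantum strategies can violate classical product bounds is the hedging phenomenon of Molina and Watrous~\cite{MW12}, which Ganz and Sattath~\cite{GS17} exhibited for coin flipping.

The closest precedent for our upper bound is the theorem of Berman, Haitner and Tentes~\cite{BHT18} that weak coin flipping with any nontrivial constant bias implies OWFs. Its non-uniform, infinitely-often form is a special case of Proposition~\ref{prop:product}. Like them, we iterate the biased-continuation attack of Haitner and Omri~\cite{HO14}. We apply it to a payoff close to $1$, which turns it into the reward-weighted update of Dayan and Hinton~\cite{DH97}, and we analyze it with a relative-entropy potential of the kind used for multiplicative weights. Lemma~\ref{lem:holder} is a regularized form of the backward induction behind classical coin-flipping bounds~\cite{HW11}.

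\paragraph*{Structure of the paper}
Section~\ref{sec:static} recalls the static theory. Section~\ref{sec:abstract} gives the axioms and the composition theorems, and Section~\ref{sec:concrete} constructs the models. Section~\ref{sec:optimal} determines the optimal loss. Section~\ref{sec:conc} discusses what remains open.

\section{A Short Course on Static UC}\label{sec:static}

This section summarizes what we need from~\cite[Section~III]{FKKKW26}. For SMCs and string diagrams see~\cite{Sel10}. All SMCs are strict, and diagrams are read from left to right. A \emph{state} on $X$ is a morphism $I\to X$. We write $X^n$ and $r^n$ for tensor powers.

An SMC $\CC$ of networks determines an SMC $\CB$ of networks with backdoors. A morphism $X\to Y$ of $\CB$ is a class $[B_f,f]$ of morphisms $f\colon X\to Y\otimes B_f$ of $\CC$, taken up to isomorphism of the backdoor $B_f$. Composition is
\[ [B_g,g]\circ[B_f,f]=[B_g\otimes B_f,(g\otimes\id)\circ f], \]
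and the tensor product uses a swap to gather the backdoors. One fixes sub-SMCs $\DR\subseteq\DB$ of $\CB$, which we take to have the same objects. The states of $\DB$ are called \emph{resources}, and the morphisms of $\DR$ are the permitted real protocols.

Let $\approx$ be an equivalence relation on the states of $\CC$ that is preserved by postcomposition and tensor products. For resources $r$ on $X$ and $s$ on $Y$, a morphism $f\colon X\to Y$ of $\DR$ is a \emph{secure emulation} $r\to s$ if some \emph{simulator} $b\colon B_s\to B_f\otimes B_r$ in $\CC$ satisfies
\begin{equation}\label{eq:secure}
\realpic{r}{f}\ \approx\ \idealpic{s}{b}
\end{equation}
that is, $(f\otimes\id)\circ r\approx(\id_Y\otimes b)\circ s$. We call the two sides the \emph{real state} and the \emph{ideal state}. This is the dummy-adversary form of the definition. The form that quantifies over adversaries follows by attaching the adversary to both sides.

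\begin{theorem}[Static composition~\cite{FKKKW26}]\label{thm:static}
Resources and secure emulations form an SMC, with the operations of $\CB$. If $\id_X$ is a secure emulation $r\to s$, then every $f\colon X\to Y$ in $\DR$ is a secure emulation $r\to f\circ s$.
\end{theorem}

\section{Dynamic UC, Categorically}\label{sec:abstract}

An equivalence relation can be used only a fixed number of times in a proof. To handle a growing number of sessions, we keep track of the advantage of an environment and of its cost. We do this first at a single value of the security parameter.

\subsection{Tests and replication}

A \emph{weight} is a monotone function $\NN\to\NN$, to be thought of as a cost that depends on an available budget. Weights are added and compared pointwise.

\begin{definition}
A \emph{metered SMC} is an SMC with the following data.
\begin{enumerate}
\item Every morphism has a weight $|f|$. Identities and swaps have weight $0$, and both $|g\circ f|$ and $|f\otimes g|$ are at most $|f|+|g|$.
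\item Every object $X$ has a set of \emph{tests} $\E$, each with a weight $|\E|$. For $f\colon Y\to X$ there is a test $\E\circ f$ on $Y$. This action is associative and unital, and $|\E\circ f|\le|\E|+|f|$.
\item Every test on $I$ has an acceptance probability $\Pr(\E)\in[0,1]$.
\end{enumerate}
For states $r,s$ on $X$ put
\[\adv_\E(r,s)=|\Pr(\E\circ r)-\Pr(\E\circ s)|.\]
We write $r\equiv s$ if this is $0$ for every test $\E$.
\end{definition}

Tests are our environments. Since they absorb morphisms, $r\equiv s$ implies $f\circ r\equiv f\circ s$. It also implies $u\otimes r\equiv u\otimes s$ for every state $u$, by taking $f=u\otimes\id$.

\begin{definition}\label{def:replication}
A \emph{replication} on a metered SMC is a strict symmetric monoidal endofunctor $\bang$ with $|\bang f|\le2|f|$, together with morphisms $c=c_X\colon X\otimes\bang X\to\bang X$ such that every state $r$ on $X$ satisfies the \emph{unfolding law}
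\begin{equation}\label{eq:unfold}
\begin{pic}
\draw (0,.3)--(.9,.3) (0,-.3)--(.9,-.3) (.9,0)--(1.6,0);
\node[st] at (0,.3) {$r$}; \node[st] at (0,-.3) {$\bang r$};
\node[bx,tall] at (.9,0) {$c$};
\end{pic}
\ \equiv\
\begin{pic}\draw (0,0)--(.8,0); \node[st] at (0,0) {$\bang r$};\end{pic}
\end{equation}
that is, $c\circ(r\otimes\bang r)\equiv\bang r$.
\end{definition}

Informally, $c$ connects the first session that is opened to its upper wire and all later sessions to its lower wire. Define $c^n\colon X^n\otimes\bang X\to\bang X$ by $c^0=\id$ and $c^{n+1}=c\circ(\id_X\otimes c^n)$. Then $|c^n|\le n|c|$, and induction on $n$ gives
\begin{equation}\label{eq:unfoldn}
c^n\circ(r^n\otimes\bang r)\equiv\bang r .
\end{equation}

\begin{definition}
A test $\E$ on $\bang X$ \emph{opens at most $q$ sessions of $r$} if $\Pr(\E\circ c^q\circ(r^q\otimes u))$ is the same for all states $u$ on $\bang X$.
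\end{definition}

The next lemma replaces a dynamic system by a static one, whose size depends on the test. The number of sessions needs to be bounded in only one of the two worlds.

\begin{lemma}\label{lem:static}
Let $r,s$ be states on $X$ and let $q\ge1$.
\begin{enumerate}
\item If $\E$ opens at most $q$ sessions of $r$, or at most $q$ sessions of $s$, then there is a test $\E'$ on $X^q$ with $|\E'|\le|\E|+q|c|+2|r|+2|s|$ and
\[\adv_\E(\bang r,\bang s)=\adv_{\E'}(r^q,s^q).\]
\item For every test $\E'$ on $X^q$ there is a test $\E''$ on $X$ with $|\E''|\le|\E'|+q(|r|+|s|)$ and
\[\adv_{\E'}(r^q,s^q)\le q\cdot\adv_{\E''}(r,s).\]
\end{enumerate}
\end{lemma}

\begin{proof}
1) By symmetry, assume that $\E$ opens at most $q$ sessions of $r$. Reading a closed diagram as its acceptance probability, we have
\begin{align*}
\tested{\bang r}\ &=\ \fan{r^q}{\bang r}\ =\ \fan{r^q}{\bang s}\\[1mm]
\tested{\bang s}\ &=\ \fan{s^q}{\bang s}
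\end{align*}
The first step in each row is~\eqref{eq:unfoldn}, and the remaining step is the assumption on $\E$. The two final diagrams are $\E'\circ r^q$ and $\E'\circ s^q$ for $\E'=\E\circ c^q\circ(\id\otimes\bang s)$.

2) For $1\le i\le q$ put $\E_i=\E'\circ(s^{i-1}\otimes\id_X\otimes r^{q-i})$. Then $\E_1\circ r=\E'\circ r^q$ and $\E_q\circ s=\E'\circ s^q$, and $\E_i\circ s=\E_{i+1}\circ r$ for $i<q$. Hence $\adv_{\E'}(r^q,s^q)\le\sum_i\adv_{\E_i}(r,s)$. Take the $\E_i$ with the largest advantage.
\end{proof}

\subsection{Security with errors}

We now let the security parameter $\kappa$ vary. A sequence of weights $(t_\kappa)$ is \emph{polynomial} if $t_\kappa(n)\le p(\kappa+n)$ for some polynomial $p$. Such sequences are closed under sums and under multiplication by polynomially bounded functions of $\kappa$.

\begin{definition}\label{def:theory}
Let $(\CC_\kappa)$ be metered SMCs with replication that share their objects and the operations $\otimes$ and $\bang$ on objects. Let $\CC$ be the SMC whose morphisms $X\to Y$ are the sequences $(f_\kappa\colon X\to Y)$ of polynomial weight. Its tests are the sequences of tests of polynomial weight. We call $\CC$ a \emph{dynamic theory} if
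\begin{enumerate}
\item each $c_X$ has polynomial weight, and
\item for every state $r$ on $X$ and test $\E$ on $\bang X$ in $\CC$, there is a polynomially bounded $q\ge1$ such that $\E_\kappa$ opens at most $q(\kappa)$ sessions of $r_\kappa$ for all $\kappa$.
\end{enumerate}
\end{definition}

Fix a dynamic theory. We usually suppress $\kappa$. For $\eps\colon\NN\to[0,1]$, write $r\approx_\eps s$ if every test satisfies $\adv_\E(r,s)\le\eps+\negl$, where the negligible function may depend on $\E$. This relation is preserved by postcomposition and by tensoring with a state, and errors add along a chain. In particular, ${\approx}:={\approx_0}$ meets the requirements of Section~\ref{sec:static}.

An \emph{$\eps$-emulation} is a morphism of $\DR$ that satisfies~\eqref{eq:secure} with $\approx_\eps$ in place of $\approx$. This does not depend on representatives, because an isomorphism of backdoors can be absorbed into the test and the simulator.

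The functor $\bang$ acts on $\CB$ by $\bang[B,f]=[\bang B,\bang f]$. This is well defined because functors preserve isomorphisms. It is strict symmetric monoidal because the operations of $\CB$ are built from composition, tensor products and swaps. We assume that $\DR$ and $\DB$ are closed under $\bang$.

\subsection{Dynamic composition theorems}

\begin{theorem}[Replication of emulations]\label{thm:bang}
Let $f\colon r\to s$ be an $\eps$-emulation with simulator $b$, and let $q\ge1$ be polynomially bounded. If a test opens at most $q$ sessions of the real state of $f$, or of its ideal state, then its advantage between
\[ \realpic{\bang r}{\bang f}\quad\text{and}\quad\idealpic{\bang s}{\bang b} \]
is at most $q\eps+\negl$. Consequently, $\bang$ is a strict symmetric monoidal endofunctor of the SMC of resources and secure emulations.
\end{theorem}

\begin{proof}
Let $\rho\approx_\eps\iota$ be the real and ideal states of $f$. Since $\bang$ is a strict monoidal functor,
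\[ \bang\rho=(\bang f\otimes\id)\circ\bang r,\qquad \bang\iota=(\id\otimes\bang b)\circ\bang s, \]
and these are the two states displayed. Apply both parts of Lemma~\ref{lem:static} at every $\kappa$. The resulting sequence $\E''$ has polynomial weight, so it is a test of $\CC$. Therefore
\[ \adv_\E(\bang\rho,\bang\iota)\le q\cdot\adv_{\E''}(\rho,\iota)\le q\eps+\negl. \]

By Definition~\ref{def:theory}, every test has a suitable $q$. So if $\eps=0$, then $\bang f$ is a secure emulation $\bang r\to\bang s$ with simulator $\bang b$. The equations required of a strict symmetric monoidal functor already hold in $\CB$.
\end{proof}

A protocol that calls sessions of a subroutine as it needs them is a morphism out of $\bang X$. It may contain further resources of its own.

\begin{theorem}[Dynamic universal composition]\label{thm:uc}
Let $\id_X$ be an $\eps$-emulation $r\to s$ with simulator $b$, and let $f\colon\bang X\to Y$ be any morphism of $\DB$. Let $\E$ be a test such that $\E\circ(f\otimes\id)$ opens at most $q$ sessions of $r$, with $q\ge1$ polynomially bounded. Then the advantage of $\E$ between
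\[
\realpic{\bang r}{f}\quad\text{and}\quad
\begin{pic}
\draw (0,.3)--(.9,.3) (.9,.45)--(2.2,.45) (.9,.15)--(2.2,.15) (0,-.3)--(2.2,-.3);
\node[st,tall] at (0,0) {$\bang s$}; \node[bx] at (.9,.3) {$f$};
\node[bx] at (1.6,-.3) {$\bang b$};
\end{pic}
\]
is at most $q\eps+\negl$. In particular, if $\eps=0$ then $\id_Y$ is a secure emulation $f\circ\bang r\to f\circ\bang s$ with simulator $\id_{B_f}\otimes\bang b$. If moreover $f$ is in $\DR$, then $f$ is a secure emulation $\bang r\to f\circ\bang s$.
\end{theorem}

\begin{proof}
Slide $\bang b$ past $f$. In symbols, the interchange law gives
\[ (\id\otimes\bang b)\circ(f\otimes\id)\circ\bang s=(f\otimes\id)\circ(\id\otimes\bang b)\circ\bang s. \]
The advantage in question is therefore that of $\E\circ(f\otimes\id)$ between $\bang r$ and $(\id\otimes\bang b)\circ\bang s$. Theorem~\ref{thm:bang}, applied to $\id_X$, bounds it. For $\eps=0$, every test has a suitable $q$, and the displayed pair of states is the instance of~\eqref{eq:secure} for both of the final claims.
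\end{proof}

Together with Theorem~\ref{thm:static}, this covers any fixed depth of nesting. For example, secure emulations $f\colon\bang r\to s$ and $g\colon\bang s\to t$ give a secure emulation $g\circ\bang f\colon\bang\bang r\to t$.

\begin{remark}
Passing to tests loses no generality. Any relation $\approx$ as in Section~\ref{sec:static} is the relation $\equiv$ of a metered SMC: give everything weight $0$, and let the tests be the $\{0,1\}$-valued functions on $\approx$-classes of states.

On the other hand, the hypothesis of Theorem~\ref{thm:static} is too weak for Theorem~\ref{thm:bang}. In the models below, the relation ``every test has advantage $o(1)$'' satisfies that hypothesis. It identifies a session that misbehaves with probability about $1/\kappa$ with one that never does, although $\kappa$ sessions tell them apart.
\end{remark}

\section{Dynamic UC, Concretely}\label{sec:concrete}

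We now construct dynamic theories from generators. The main point to check is that the cost of a run stays polynomial although a diagram stands for infinitely many machines. For this we use a version of Canetti's \emph{import}~\cite{Can20}, a budget that machines can pass on but cannot create.

\subsection{The starting category}

Fix $\kappa$. The generating objects are wire types $A_0,A_1,\dots$, with $\bang A_k=A_{k+1}$. Messages travel along wires in both directions. A message on $A_k$ consists of a \emph{header} of $k$ bit strings called \emph{identifiers}, a \emph{payload}, and a natural number called its \emph{import}. For words $V,W$ there are two kinds of box $M\colon V\to W$.
\begin{itemize}
\item A \emph{machine} is a probabilistic interactive Turing machine with one port per wire, together with a monotone function $T_M$ such that $T_M(0)=0$. On receiving a message it runs until it sends a message, which takes at least one step, or stops without sending. Its \emph{balance} is the import it has received minus the import it has sent. If an action would make the balance negative, or make the total number of steps so far exceed $T_M$ of the balance, the action is suppressed and the machine stops without sending.
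\item A \emph{relay} only routes, and needs no import. It has finitely many registers, and a loop-free program that compares and copies identifiers among the registers, the header and constants. It then drops the message, or forwards the payload and import unchanged on a wire and with a header of its choice. A message arriving from the right may not be forwarded to the right. We put $T_M=0$.
\end{itemize}
A relay may join two wires on its left. Machines placed side by side can thus be connected in any pattern, including cycles.

Let $\CC_\kappa$ be the free SMC on the generators
\[(M,d)\colon\bang^dV\to\bang^dW,\qquad d\in\NN.\]
Its morphisms are acyclic diagrams. Setting $\bang(M,d)=(M,d+1)$ determines a strict symmetric monoidal endofunctor. The generator $(M,d)$ has weight
\[n\mapsto1+d+\mathrm{size}(M)+T_M(n),\]
where $\mathrm{size}(M)$ is the length of the code of $M$ plus the total of $k+1$ over its ports $A_k$. The weight of a diagram is the sum over its boxes. Thus $|\bang f|\le2|f|$.

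This describes the \emph{classical computational} model. The code may depend arbitrarily on $\kappa$, so the model is non-uniform. In the \emph{quantum computational} model, machines and payloads may also hold qubits, and a step may be any two-qubit gate or a measurement, with each gate counted as one symbol of code. Identifiers, import and the choice of wire remain classical. In the two \emph{statistical} models, a step may be any classical (respectively quantum) operation with finitely many outcomes on the memory of the machine, and code length is not counted.

For $\DB$ we take the sub-SMC generated by all replications of relays without a backdoor and of machines with one backdoor wire. For $\DR$ any sub-SMC with the same objects that is closed under $\bang$ will do, for instance the one generated by replications of stateless relays and corruptible machines.

\subsection{The execution model}

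A box $(M,d)$ stands for one \emph{instance} of $M$ for each $d$-tuple of identifiers. An incoming message goes to the instance named by the first $d$ identifiers in its header, which are removed. They are put back on the outgoing message. An instance starts in its initial state, with balance $0$, when it is first addressed. No box of $\bang f$ changes the first identifier of a message. Hence $\bang f$ behaves as a family of independent copies of $f$, indexed by that identifier.

A test on $X$ is a pair $(e,N)$ with $e\colon X\to A_0$ and $N\in\NN$. It has weight $|e|+N$, and $(e,N)\circ f=(e\circ f,N)$. A test on $I$ is run as follows. An experimenter sends an empty payload with import $N$ into the output wire. One message is in transit at a time. Whenever it is dropped, or a machine stops without sending, the experimenter sends an empty message with import $0$, up to $N$ times. The run ends when a message emerges from the output wire or these restarts are used up. It accepts if a message with payload $1$ emerges.

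\begin{lemma}\label{lem:cost}
In a run of a test $(e,N)$ on $I$ of weight $w$, the machines take at most $Nw(N)$ steps in total. The machines and the experimenter send at most $Nw(N)+N+1$ messages. Each of these moves through relays first to the right and then to the left, visiting at most $2w(0)$ of them. If $w$ is polynomial, all these numbers are polynomial in $\kappa$.
\end{lemma}

\begin{proof}
An instance that has taken a step has a positive balance from then on, and the balances sum to at most $N$. So at most $N$ instances take steps, each at most $w(N)$ of them. A message moving left is never turned around by a relay, and the diagram is acyclic with at most $w(0)$ boxes. Finally, $N\le w(0)$.
\end{proof}

\begin{proposition}
Each of the four models is a dynamic theory.
\end{proposition}

\begin{proof}
The axioms of a metered SMC hold by construction. Let $c_X$ be the following relay with one register. It stores the first identifier $\sigma$ of the first message that arrives from the right. Messages from the right with first identifier $\sigma$ go to the corresponding wire of $X$, with $\sigma$ removed. Messages from $X$ go to the right with $\sigma$ restored, or are dropped if the register is still empty. All other messages pass unchanged between the two copies of $\bang X$. This program does not depend on $\kappa$.

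Under any test, the runs with $c\circ(r\otimes\bang r)$ and with $\bang r$ correspond step by step, with the separate copy of $r$ acting as the copy indexed by $\sigma$. This proves~\eqref{eq:unfold}.

In the same way, the run of $\E\circ c^q\circ(r^q\otimes u)$ corresponds to the run of $\E\circ\bang r$, and sends nothing to $u$, for as long as at most $q$ distinct first identifiers have entered $\bang r$. By Lemma~\ref{lem:cost}, each message enters $\bang r$ at most once. So we may take $q=Nw(N)+N+1$, where $w$ is the weight of $\E\circ\bang r$.
\end{proof}

We will need to pass between tests and ordinary distinguishers. Call a message from a test to a state a \emph{query}. Its \emph{answer} is the next message that leaves the state, or $\bot$ if the state falls silent.

\begin{lemma}\label{lem:circuits}
In a run of a test and a state of polynomial weight, the number of queries and their imports are polynomially bounded. In the classical computational model, so are all message lengths. In that model, the test, and the state under any queries obeying such bounds, can be emulated by circuits of polynomial size.

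Conversely, in every model, an oracle algorithm with polynomial code length and step count (as measured in that model), whose queries have polynomially bounded import, is implemented by a test of polynomial weight.
\end{lemma}

\begin{proof}
The counting in Lemma~\ref{lem:cost} bounds the number of steps, queries and relay visits in terms of the total import supplied. In the computational model, each payload or identifier was written by a machine, supplied in a query, or is a constant of a relay. So a table of the instances addressed so far can be maintained in polynomial time.

For the converse, use one machine with $T_M(n)=np(\kappa)$ for a large polynomial $p$. Let $N$ exceed the number of queries plus their total import. The machine treats a restart as the answer $\bot$.
\end{proof}

\subsection{Networks that grow}

To see how these diagrams express the creation of machines, let $U$ be a universal machine with a polynomial clock, and read an identifier as a pair consisting of a program and a name. Then $\bang U$ holds a dormant instance for every such address. Place a relay $R$ to its right. When instance $a$ emits a message whose header names $a'$, the relay sends it back to the left with header $(a',a',a)$. The first identifier selects the recipient, and the other two tell it its own program and the sender. Messages on the other wires of $U$ pass to the outside.

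In the state $R\circ\bang U$, any machine can bring any other into existence by writing to it and giving it import. This state can be replicated in turn. A dynamic protocol that calls sessions of a subroutine on $X$ has the form $R'\circ(\id_{\bang X}\otimes\bang U)$, where $R'$ also routes to and from $\bang X$. Theorem~\ref{thm:uc} applies to it as it stands. The requirement that sessions share no state is expressed by the form $\bang r$ of the subroutine.

\section{The Optimal Loss}\label{sec:optimal}

Let $K\subseteq\NN$ be infinite. A polynomial-size circuit family $(g_\kappa)$ is \emph{one-way on $K$} if every polynomial-size family finds a preimage of $g_\kappa(\omega)$, for uniform $\omega$, with probability negligible on $K$. We say that \emph{OWFs exist} if some family is one-way on some infinite $K$.

\begin{theorem}[Optimal loss]\label{thm:optimal}
Put $L(q,\eps)=1-(1-\eps)^q$ in the classical statistical model, and in the classical computational model if OWFs do not exist. Put $L(q,\eps)=\min(1,q\eps)$ in the two quantum models, and in the classical computational model if OWFs exist. Let $q\ge1$ be polynomially bounded and let $\eps\colon\NN\to[0,1]$.
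\begin{enumerate}
\item The advantage in Theorems~\ref{thm:bang} and~\ref{thm:uc} is at most $L(q,\eps)+o(1)$.
\item For every $\delta>0$ there are resources $r,s$ such that the identity is an $\eps$-emulation $r\to s$, and a test $\E$ that opens at most $q$ sessions of $r$, such that for every simulator $b'$,
\[ \adv_\E\bigl(\bang r,(\id\otimes b')\circ\bang s\bigr)\ge L(q,\eps)-\delta \]
for all large $\kappa\in K$. Here $K=\NN$, except in the classical computational model with OWFs, where $K$ is any set on which some family is one-way.
\end{enumerate}
\end{theorem}

We prove the lower bound first. The upper bound for $\min(1,q\eps)$ is already contained in Section~\ref{sec:abstract}. The remaining subsections prove it for $1-(1-\eps)^q$.

\subsection{Playing sessions against each other}

A \emph{weak coin flip with bias $\eta$} is a two-party protocol with two properties. Two honest parties agree on a uniformly random loser. An honest party facing any opponent regards itself as the loser with probability at most $1/2+\eta$. We use two known constructions, each available for every constant $\eta>0$.
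\begin{itemize}
\item There is a quantum protocol with finitely many rounds and finite-dimensional registers that is secure against all opponents~\cite{Moc07,ACGKM16}. Its size does not depend on $\kappa$, so it is available in both quantum models.
\item If some family is one-way on $K$, there is an efficient classical protocol that is secure against each polynomial-size family of opponents for all large $\kappa\in K$. This is Blum's protocol~\cite{Blu83} with the commitments of~\cite{Nao91,HILL99}. A party whose opponent aborts does not regard itself as the loser.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}(2)]
In both constructions below, $r$ and $s$ are single machines that ignore their backdoor and keep all import, and one unit of import pays for their whole lifetime. They differ only in that $r$ may answer \textsf{alarm} where $s$ answers \textsf{quiet}. So if no test triggers an alarm with probability above $\eps$ for large $\kappa$, the identity is an $\eps$-emulation with the identity simulator. Our test $\E$ uses $q$ identifiers, gives each session one unit of import, and accepts if it sees an alarm. It never accepts in the ideal world, whatever the simulator. Its advantage is therefore the probability of an alarm in $\bang r$.

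For $L=1-(1-\eps)^q$, let $r$ answer its first query with \textsf{alarm} with probability $\eps$, rounded down to a multiple of $2^{-\kappa}$. The test queries each session once and has advantage at least $L-q2^{-\kappa}$.

For $L=\min(1,q\eps)$, choose constants $k\in\NN$ and $\eta>0$ with
\[2^{-k/2}\le\delta/3,\qquad(1+2\eta)^{-k}\ge1-\delta/3.\]
Let $u$ be $\eps(1/2+\eta)^{-k}$, rounded down to a multiple of $2^{-\kappa}$. The machine $r$ first draws $m\in\{\lfloor u\rfloor,\lfloor u\rfloor+1\}$ with mean $u$, announces it, and starts $m$ independent \emph{players}. A player takes part honestly in up to $k$ consecutive weak coin flips with bias $\eta$ against the caller, who chooses the player's side in each flip. After each flip the player announces whether it lost, and it retires if it did not. A player that loses all $k$ flips is \emph{marked}. On a final status query, $r$ answers \textsf{alarm} if one of its players is marked, and \textsf{quiet} otherwise. For $\kappa\notin K$ we set $r=s$.

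\emph{One session.} Condition on any history of the run up to the start of one player's flip. The test and the other players then form an opponent for that flip, so the player loses it with probability at most $1/2+\eta$. In the classical computational case, we hard-wire the worst history for each $\kappa$ to obtain one polynomial-size family of opponents, and the bound holds for all large $\kappa\in K$. Given $m$, each player is thus marked with probability at most $(1/2+\eta)^k$. An alarm has probability at most $u(1/2+\eta)^k\le\eps$.

\emph{Many sessions.} The test opens $q$ sessions, which provide $Y$ players in total. It fills the $2^k$ places of a knockout tournament with these players, ignoring any surplus and running honest players itself in any vacant places. It forwards messages faithfully between opponents, and the loser of each flip advances. Exactly one place ends up marked, and that place is uniformly distributed. Asking every session for its status therefore gives an alarm with probability $\Ex\min(1,Y/2^k)$.

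The variable $Y$ has mean $\mu=qu$ and variance at most $\mu$, so $\Ex|Y-\mu|\le\sqrt\mu$. We claim that
\[ \Ex\min(1,Y/2^k)\ge\min(1,\mu/2^k)-2^{-k/2}. \]
If $\mu\le2^k$, this holds because $\sqrt\mu/2^k\le2^{-k/2}$. If $\mu>2^k$, it holds because $\min(1,Y/2^k)\ge1-|Y-\mu|/\mu$. Finally, $\mu/2^k\ge q\eps(1-\delta/3)-q2^{-\kappa}$. The advantage is thus at least $\min(1,q\eps)-\delta$ for large $\kappa\in K$.
\end{proof}

\subsection{Two lemmas on game trees}

Consider a finite rooted tree in which every inner node is owned by player $1$ or player $2$. A \emph{strategy} $S_j$ for player $j$ gives a distribution $S_j(\cdot\mid\tau)$ on the children of each node $\tau$ that $j$ owns. We write $\play{S_1,S_2}$ for the distribution of the leaf reached when both strategies are used. A move is written $\tau\to\tau'$. Along a play, $\sum_2$ denotes a sum over the moves of player $2$, and $\sum$ a sum over all moves. Relative entropy $\KL$ uses natural logarithms.

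Fix strategies $P_1,P_2$, put $P=\play{P_1,P_2}$, and fix $\delta\in(0,1/2]$. Think of $y_j$ below as a quantity that the opponent of player $j$ wants to make small. The first lemma finds good attacks that stay close to honest play, with bounds independent of the depth of the tree.

\begin{lemma}\label{lem:holder}
Let $y_1,y_2$ map leaves to $[\delta,1]$. There are strategies $S_1^*,S_2^*$ with
\[ \Ex_{\play{P_1,S_2^*}}[y_1]\cdot\Ex_{\play{S_1^*,P_2}}[y_2]\le\Ex_P[y_1y_2]+\delta \]
such that $\KL(\play{P_1,S_2^*}\|P)$ and $\KL(\play{S_1^*,P_2}\|P)$ are at most $\delta^{-1}\ln(1/\delta)$.
\end{lemma}

\begin{proof}
Let $p=1/\delta$ and $\gamma=1/(1-\delta)$, so that $1/p+1/\gamma=1$. Extend $y_j$ to inner nodes by backward induction:
\[
y_j(\tau)=\begin{cases}
\Ex[y_j(\tau')]&\text{if $j$ owns $\tau$,}\\
\Ex[y_j(\tau')^{-p}]^{-1/p}&\text{otherwise,}
\end{cases}
\]
where $\tau'$ is drawn from the owner's strategy $P_1$ or $P_2$. All values lie in $[\delta,1]$.

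Put $z=y_1y_2$. At a node owned by player $1$, H\"older's inequality gives
\[ y_1(\tau)=\Ex[z(\tau')\,y_2(\tau')^{-1}]\le\Ex[z(\tau')^\gamma]^{1/\gamma}\,y_2(\tau)^{-1}. \]
Thus $z(\tau)^\gamma\le\Ex[z(\tau')^\gamma]$, and by symmetry the same holds at the nodes of player $2$. Since $z\le1$,
\[ z(\mathrm{root})\le\Ex_P[z^\gamma]^{1/\gamma}\le\Ex_P[z]^{1-\delta}\le\Ex_P[z]+\delta, \]
where the last step is the weighted AM--GM inequality.

Define
\[S_2^*(\tau'\mid\tau)=P_2(\tau'\mid\tau)\bigl(y_1(\tau)/y_1(\tau')\bigr)^p.\]
This is a distribution by the definition of $y_1(\tau)$. Under it, the mean of $y_1(\tau')$ is
\[ y_1(\tau)^p\,\Ex[y_1(\tau')^{1-p}]\le y_1(\tau)^p\,\Ex[y_1(\tau')^{-p}]^{(p-1)/p}=y_1(\tau) \]
by Jensen's inequality. The moves of player $1$ preserve the mean of $y_1$. Hence $\Ex_Q[y_1]\le y_1(\mathrm{root})$ for $Q=\play{P_1,S_2^*}$.

At a node of player $1$, the mean of $\ln(y_1(\tau)/y_1(\tau'))$ is nonnegative, again by Jensen's inequality. Adding these terms makes the following sum telescope:
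\begin{align*}
\KL(Q\|P)&=p\,\Ex_Q\sum\nolimits_2\ln\frac{y_1(\tau)}{y_1(\tau')}\\
&\le p\,\Ex_Q\sum\ln\frac{y_1(\tau)}{y_1(\tau')}\le p\ln(1/\delta).
\end{align*}
The strategy $S_1^*$ is defined symmetrically. The product of the two expectations is then at most $z(\mathrm{root})$.
\end{proof}

These attacks need not be efficiently computable. The second lemma shows that a bounded number of simple reweightings does almost as well.

\begin{lemma}\label{lem:reweight}
Let $y$ map leaves to $[0,1]$ and put $v=1-\delta y$. Starting from $S^0=P_2$, let $V_k(\tau)$ be the expected value of $v$ when $P_1$ and $S^k$ play from $\tau$, and define
\[ S^{k+1}(\tau'\mid\tau)=S^k(\tau'\mid\tau)\,V_k(\tau')/V_k(\tau). \]
Put $Q_k=\play{P_1,S^k}$.
\begin{enumerate}
\item $\KL(Q_{k+1}\|Q_k)\le1$ for all $k$.
\item If $Q^*=\play{P_1,S^*}$ and $t\ge1$ is an integer with $\KL(Q^*\|P)\le t\delta^2$, then some $k<t$ satisfies
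\[\Ex_{Q_k}[y]\le\Ex_{Q^*}[y]+2\delta.\]
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $k$ and write $V=V_k(\tau)$ and $V'=V_k(\tau')$. Both lie in $[1-\delta,1]\subseteq[1/2,1]$.

1) Under $Q_{k+1}$, the conditional mean of $V'-V$ is $0$ at a node of player $1$. At a node of player $2$ it is the variance of $V'$ under $S^k$ divided by $V$, which is nonnegative. Using $\ln x\le x-1$ and $V\ge1/2$, we get
\begin{align*}
\KL(Q_{k+1}\|Q_k)&\le\Ex_{Q_{k+1}}\sum\nolimits_2\frac{V'-V}{V}\\
&\le2\,\Ex_{Q_{k+1}}\sum(V'-V)\le2\delta\le1.
\end{align*}

2) Put $\Phi_k=\KL(Q^*\|Q_k)$. This is finite, because all $Q_k$ have the support of $P$. At a node of player $1$, the mean of $\ln(V'/V)$ is at most $0$. Therefore
\begin{align*}
\Phi_k-\Phi_{k+1}&=\Ex_{Q^*}\sum\nolimits_2\ln(V'/V)\ge\Ex_{Q^*}\sum\ln(V'/V)\\
&=\Ex_{Q^*}[\ln v]-\ln\Ex_{Q_k}[v]\\
&\ge\delta\,\Ex_{Q_k}[y]-\delta\,\Ex_{Q^*}[y]-\delta^2.
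\end{align*}
The last line uses $-x-x^2\le\ln(1-x)\le-x$ for $x\in[0,1/2]$. The left sides for $k<t$ sum to $\Phi_0-\Phi_t\le t\delta^2$. So one of them is at most $\delta^2$, which gives the claim.
\end{proof}

\subsection{The product bound}

We use the absence of OWFs in the following form, due to Impagliazzo and Luby~\cite{IL89} together with Yao's amplification~\cite{Yao82}.

\begin{lemma}[Distributional inversion]\label{lem:IL}
Suppose that OWFs do not exist. For every polynomial-size family $g$ and polynomial $p$ there is a randomized polynomial-size family $\mathsf{Inv}$ such that, for all large $\kappa$ and uniform $\omega$, the pairs $(g(\omega),\omega)$ and $(g(\omega),\mathsf{Inv}(g(\omega)))$ are at statistical distance at most $1/p(\kappa)$.
\end{lemma}

The cited reductions build a family $g'$ such that inverting $g'_\kappa$ with inverse-polynomial probability yields $\mathsf{Inv}$ at the same $\kappa$. The statement holds for all large $\kappa$ because, for some $a$, circuits of size $\kappa^a$ invert $g'_\kappa$ with probability $\kappa^{-a}$ for all large $\kappa$. Otherwise we could pick $\kappa_1<\kappa_2<\cdots$ such that this fails for $a$ at $\kappa_a$, and $g'$ would be one-way on that set.

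\begin{proposition}[Product bound]\label{prop:product}
Work in the classical statistical model, or in the classical computational model when OWFs do not exist. For $j=1,2$ let $r_j,s_j$ be states of polynomial weight on an object that may depend on $\kappa$, and let $\eps_j\colon\NN\to[0,1]$. Suppose that every test has advantage at most $\eps_j+o(1)$ between $r_j$ and $s_j$. Then every test has advantage at most
\[1-(1-\eps_1)(1-\eps_2)+o(1)\]
between $r_1\otimes r_2$ and $s_1\otimes s_2$.
\end{proposition}

\begin{proof}
Let $\E$ have advantage $\Delta=\Delta(\kappa)$, and fix a dyadic constant $\delta\in(0,1/2]$. We will turn $\E$ into a test for each factor, in which the other factor is replaced by an attack.

\emph{Step 1: the tree.} By Lemma~\ref{lem:circuits}, $\E$ is an oracle algorithm that makes at most $n$ queries, for some polynomial $n$, each addressed to the first or the second system. Fix its coins without decreasing $\Delta$. Make it stop and reject whenever it would exceed the bounds of that lemma for the two states being compared. Its behavior is then defined and bounded on arbitrary answers.

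The nodes of our tree are the sequences $\tau$ of answers. Player $j$ owns $\tau$ if the next query goes to system $j$, and $\tau$ is a leaf if $\E$ has stopped. In the computational model, the children of a node are given by all answers of permitted length. In the statistical model, they are given by the finitely many answers that are possible for $r_j$ or $s_j$.

Let $\pi_j^0(\tau)$ and $\pi_j^1(\tau)$ be the probabilities that $r_j$ and $s_j$, respectively, give the answers recorded in $\tau$ to the queries addressed to system $j$. The \emph{mixed system} $j$ draws a secret uniform bit $\beta_j$ and behaves as $r_j$ if $\beta_j=0$ and as $s_j$ otherwise. The conditional distribution of its next answer is a strategy $P_j$. Whatever strategy the other player uses, the probability that $\beta_j=1$ given a leaf is
\[\theta_j=\pi_j^1/(\pi_j^0+\pi_j^1).\]
Where the denominator vanishes, define $P_j$ and $\theta_j\in[0,1]$ arbitrarily. Put $x_j=2\min(\theta_j,1-\theta_j)$ and $P=\play{P_1,P_2}$. Summing over leaves,
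\begin{align}
\Ex_P[x_1x_2]&=\sum_\tau\min(\pi_1^0,\pi_1^1)\min(\pi_2^0,\pi_2^1)\notag\\
&\le\sum_\tau\min(\pi_1^0\pi_2^0,\pi_1^1\pi_2^1)\le1-\Delta.\label{eq:overlap}
\end{align}

\emph{Step 2: removing the secret state.} We construct strategies $\tilde P_j$ and leaf functions $\tilde\theta_j$ that approximate $P_j$ and $\theta_j$ and are efficient at \emph{every} node. For a node $\sigma$ owned by $j$, let $e(\sigma)$ be the statistical distance between $P_j(\cdot\mid\sigma)$ and $\tilde P_j(\cdot\mid\sigma)$. For a leaf $\tau$, put
\[ Z(\tau)=\sum_{\sigma\prec\tau}e(\sigma)+\sum_{j=1,2}|\theta_j(\tau)-\tilde\theta_j(\tau)|, \]
where $\sigma$ ranges over the proper prefixes of $\tau$. We require $\Ex_P[Z]=o(1)$.

In the statistical model take $\tilde P_j=P_j$ and $\tilde\theta_j=\theta_j$. In the computational model, let $\omega$ consist of all coins of the two mixed systems, including $\beta_1$ and $\beta_2$. Let $n'>n$ be a polynomially bounded power of two. For $0\le i<n'$, let $g(i,\omega)$ consist of $i$ and the first $i$ answers of the play, or all of them if there are fewer. Take $\mathsf{Inv}$ from Lemma~\ref{lem:IL} with error $1/(\kappa n')$. Its expected errors for the $n'$ values of $i$ then sum to at most $1/\kappa$.

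To sample $\tilde P_j(\cdot\mid\sigma)$, run the play with the coins returned by $\mathsf{Inv}(|\sigma|,\sigma)$ and output the answer that follows $\sigma$, or $\bot$ if the play misses $\sigma$. Let $\tilde\theta_j(\tau)$ be the frequency of $\beta_j=1$ among $2^{\lceil\log_2\kappa\rceil}$ runs of $\mathsf{Inv}(n,\tau)$. An exact inverter would reproduce $P_j$ and give an unbiased estimate of $\theta_j$. Hence $\Ex_P[Z]=O(\kappa^{-1/2})$. Fix the coins used for $\tilde\theta_1,\tilde\theta_2$ so that this remains true.

We will use the following observation twice. Suppose that two pairs of strategies differ by at most $e(\sigma)$ at each node $\sigma$. Then for every $\xi>0$, their leaf distributions are at distance at most
\begin{equation}\label{eq:couple}
\xi+\Pr[Z>\xi],
\end{equation}
with the probability taken in the first of them. To see this, couple the two plays optimally at each node until they part. The probability that they part at a node where the running sum of $e$, including that node, is at most $\xi$ is itself at most $\xi$. Parting at any other node forces $Z>\xi$ in the first play.

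Since $Z\to0$ in probability under $P$, it follows that $\tilde P=\play{\tilde P_1,\tilde P_2}$ is at distance $o(1)$ from $P$. So $Z\to0$ in probability under $\tilde P$ as well. Put
\[y_j=\max\bigl(\delta,\,2\min(\tilde\theta_j,1-\tilde\theta_j)\bigr).\]
Taking the maximum with $\delta$ increases the product of the two functions by at most $\delta$. Thus~\eqref{eq:overlap} gives
\[ \Ex_{\tilde P}[y_1y_2]\le1-\Delta+\delta+o(1). \]

\emph{Step 3: the attacks.} Apply Lemma~\ref{lem:holder} to $\tilde P_1,\tilde P_2,y_1,y_2$. Then apply Lemma~\ref{lem:reweight} once for each player, with the constant $t=\lceil\delta^{-3}\ln(1/\delta)\rceil$. We obtain strategies $S_1,S_2$, each the result of fewer than $t$ reweightings, such that
\[ \alpha_1=\Ex_{\play{\tilde P_1,S_2}}[y_1],\qquad\alpha_2=\Ex_{\play{S_1,\tilde P_2}}[y_2] \]
exceed the two expectations of Lemma~\ref{lem:holder} by at most $2\delta$ each. All four expectations lie in $[0,1]$, so
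\begin{equation}\label{eq:alphas}
\alpha_1\alpha_2\le\Ex_{\tilde P}[y_1y_2]+5\delta\le1-\Delta+6\delta+o(1).
\end{equation}

In the computational model these strategies are efficient. To sample $S^{k+1}(\cdot\mid\tau)$, play from $\tau$ to a leaf using $\tilde P_1$ and $S^k$. With probability $v=1-\delta y_1$ at that leaf, return the first move made; otherwise try again. This samples $S^{k+1}$ exactly, and each attempt succeeds with probability at least $1/2$. Allowing $\kappa$ attempts per call, the recursion makes $O((\kappa n)^t)$ calls in total. It therefore has polynomial size and negligible error at every node. The number of reweightings is hard-wired for each $\kappa$. The same applies to $S_1$.

\emph{Step 4: returning to the real systems.} For any distributions $Q,Q'$ and event $F$, monotonicity of relative entropy gives
\[ Q'(F)\ln\bigl(1/Q(F)\bigr)\le\KL(Q'\|Q)+\ln2. \]
By Lemma~\ref{lem:reweight}(1), events of probability $o(1)$ under $Q_k$ therefore have probability $o(1)$ under $Q_{k+1}$. Since $Q_0=\tilde P$ and $t$ is constant, $Z\to0$ in probability under $\play{\tilde P_1,S_2}$. By~\eqref{eq:couple}, this distribution is at distance $o(1)$ from $\play{P_1,S_2}$. So $Z\to0$ in probability under $\play{P_1,S_2}$ too.

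Let $\E_1$ be the following test for the first factor. It runs $\E$, forwards the queries for system $1$, and answers those for system $2$ using $S_2$. At the leaf it accepts if $\tilde\theta_1>1/2$. By Lemma~\ref{lem:circuits} it has polynomial weight.

Against mixed system $1$, its leaf has distribution $\play{P_1,S_2}$ up to negligible error. Regard acceptance as the guess $\beta_1=1$. In that distribution, the guess is wrong at a given leaf with probability at most
\[\min(\tilde\theta_1,1-\tilde\theta_1)+|\theta_1-\tilde\theta_1|.\]
The advantage of $\E_1$ is at least $1$ minus twice its probability of error. Hence
\[ 1-\adv_{\E_1}(r_1,s_1)\le\Ex_{\play{P_1,S_2}}[y_1]+o(1)=\alpha_1+o(1). \]
The hypothesis now gives $1-\eps_1\le\alpha_1+o(1)$. Symmetrically, $1-\eps_2\le\alpha_2+o(1)$. With~\eqref{eq:alphas} we obtain
\[ \Delta\le1-(1-\eps_1)(1-\eps_2)+6\delta+o(1). \]
Since $\delta$ can be arbitrarily small, the proposition follows.
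\end{proof}

The proposition can be applied only a constant number of times. To reach polynomially many sessions, we use the hybrid argument inside blocks and the proposition between them.

\begin{proof}[Proof of Theorem~\ref{thm:optimal}(1)]
It remains to treat $L=1-(1-\eps)^q$. The advantage in Theorem~\ref{thm:uc} is an instance of that in Theorem~\ref{thm:bang}, so consider the latter and call it $\Delta$. Let $\rho\approx_\eps\iota$ be the real and ideal states. By Lemma~\ref{lem:static}(1), $\Delta$ is the advantage of a test of polynomial weight between $\rho^q$ and $\iota^q$.

Fix a constant $m$. Split the $q$ factors into $m$ blocks, possibly empty, of size at most $\lceil q/m\rceil$. By Lemma~\ref{lem:static}(2), every test has advantage at most $\eps_m+o(1)$ on a block, where $\eps_m=\min(1,\lceil q/m\rceil\eps)$. Applying Proposition~\ref{prop:product} $m-1$ times gives
\begin{equation}\label{eq:blocks}
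\Delta\le1-(1-\eps_m)^m+o(1).
\end{equation}

Suppose that $\Delta-L(q,\eps)$ stays above a positive constant along a subsequence of values of $\kappa$. Passing to a further subsequence, we may assume that $q$ is constant, or that $q\to\infty$ and $q\eps\to\lambda\in[0,\infty]$.
\begin{itemize}
\item If $q$ is constant, \eqref{eq:blocks} with $m=q$ is a contradiction.
\item If $\lambda=\infty$, then $L\to1$, which contradicts $\Delta\le1$.
\item If $\lambda<\infty$, then $L\to1-e^{-\lambda}$. For $m>\lambda$, the right side of~\eqref{eq:blocks} tends to $1-(1-\lambda/m)^m$. This is arbitrarily close to $1-e^{-\lambda}$ for large $m$, again a contradiction.\qedhere
\end{itemize}
\end{proof}

\section{Conclusions and Outlook}\label{sec:conc}

A replication functor with an unfolding law carries the categorical composition theorem from static to dynamic networks. The loss $\min(1,q\eps)$ is the best that the axioms allow. It is attained, up to an arbitrarily small constant, by quantum networks, and by efficient classical networks precisely when OWFs exist.

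Several questions are not answered here.
\begin{itemize}
\item For static systems, \cite{FKKKW26} gives a two-way translation to Canetti's formalism. We have not proved one for his general model~\cite{Can20}. It would have to account for balanced environments and for the subroutine-exposing conventions. In our models, a simulator runs only on the import it receives from the test or the ideal resource.
\item The sessions of $\bang r$ share no state. Global subroutines~\cite{BCH20} would need an unfolding law relative to a shared resource.
\item The number of sessions is unbounded, but the depth to which Theorem~\ref{thm:uc} can be nested is constant, since the weights of simulators may compound.
\item The error term in Proposition~\ref{prop:product} is $o(1)$, because the attack recurses to a depth that grows with the accuracy. We do not know whether inverse-polynomial accuracy is possible. The proof also uses non-uniform advice.
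\end{itemize}

\paragraph*{AI disclosure}
This manuscript was written by a large language model. Its proofs have not been machine-checked.

\end{document}
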